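\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mct}{\mathcal T}
\newcommand{\mce}{\mathcal E}
\newcommand{\mco}{\mathcal O}
\newcommand{\mci}{\mathcal I}
\newcommand{\mcr}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{On the coefficients of Toeplitz kernels on CR manifolds of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Hsiao and Shabtai computed the second coefficient of the kernel of a scalar Toeplitz operator on an embeddable strictly pseudoconvex CR manifold with its Levi metric. We compute it on Levi non-degenerate CR manifolds of every signature, for every Hermitian metric, volume form and matrix-valued classical pseudodifferential operator. The formula extends to all Szeg\H{o} projectors of rank one on contact manifolds. We also obtain the second coefficient of a product of two Toeplitz operators, and a finite expression for each coefficient of higher order.
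\end{abstract}
\tableofcontents

\section{Introduction}
Let $(X,T^{1,0}X)$ be a compact connected orientable CR manifold of dimension $2n+1$, $n\ge1$, and let $\theta$ be a nowhere vanishing real one-form annihilating $T^{1,0}X$. We assume that the Levi form $h(Z,Z')=-i\,d\theta(Z,\bar Z')$ is non-degenerate, with $q$ negative eigenvalues. Let $\mct$ be the Reeb field and $R$ the Tanaka--Webster scalar curvature of $\theta$. Kernels and divergences are taken with respect to\footnote{In the notation of \cite{hs}, $\theta=-\omega_0$, the Levi metric is $h/2$, and $dv_X=2^{-n}dv_\theta$.} $dv_\theta=|\theta\wedge(d\theta)^n|/n!$, and $\equiv$ denotes equality modulo smoothing operators.

Suppose first that $q=0$ and that $X$ is embeddable. Let $\Pi$ be the Szeg\H{o} projection and $E$ a classical pseudodifferential operator of order $m\in\mathbb R$. By \cite{bs,bg}, the Toeplitz operator $K=\Pi E\Pi$ has a kernel of the form
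\begin{equation}\label{fio}
K(x,y)\equiv\frac1{(2\pi)^{n+1}}\int_0^\infty e^{it\phi(x,y)}t^nk(x,y,t)\,dt,\qquad k\sim\sum_{j\ge0}k_j(x,y)t^{m-j},
\end{equation}
where $\im\phi\ge0$, and on the diagonal $\phi=0$ and $d_x\phi=-d_y\phi=\theta$. For $E=1$, Hsiao and Shen \cite{hsh} determined $k_1$ on the diagonal. Hsiao and Shabtai extended their result as follows.

\begin{theorem}[{\cite[Theorem 1.3]{hs}}]\label{old}
Let $q=0$, let $X$ be embeddable, and use the Levi metric and its volume form. Let $e_0$ be the principal symbol of $E$, and put $\mce(x)=e_0(x,\theta(x))$. If $\mct_y^2\phi=0$ on the diagonal, then $k$ can be chosen so that, on the diagonal, $k_0=\mce$, $\mct_yk_0=0$ and
$$k_1=\tfrac12\big(R\mce-\square_b\mce+P(e_0)-im\mct\mce\big)+e_{\rm sub}.$$
\end{theorem}
The terms $P(e_0)$ and $e_{\rm sub}$ are described below. Our purpose is to remove the restrictions in this theorem and to treat the remaining coefficients.

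For general $q$, fix any Hermitian metric on $T^{1,0}X$ and any volume form $dv$. Let $\square_b$ be the resulting Kohn Laplacian on $F=\Lambda^q(T^{0,1}X)^*$, and let $\Pi_{\le\lambda}=1_{[0,\lambda]}(\square_b)$. Split $T^{1,0}X=W_-\oplus W_+$ according to the signs of the eigenvalues of $h$, and put
$$V=\overline{W_-}\oplus W_+,\qquad L=\Lambda^q\overline{W_-}^{\,*}\subset F.$$
Let $\tau$ be the orthogonal projection of $F$ onto $L$.

\begin{theorem}[{\cite{h1}, \cite[Theorem 1.5, Sects.\ 3--5]{hm}; see also \cite[Sect.\ 3]{gh}}]\label{exist}
For $\lambda>0$, and also for $\lambda=0$ if $\square_b$ has closed range, $\Pi_{\le\lambda}\equiv S+S_+$. Here $S$ is a Szeg\H{o} projector for $(\theta,V,L)$ in the sense of Definition \ref{szego}, and $\square_bS\equiv0$. The operator $S_+$ is zero unless $2q=n$, in which case it is the corresponding projector for $-\theta$.
\end{theorem}
We put $T_E=SES$. Since $\Pi_{\le\lambda}E\Pi_{\le\lambda}\equiv SES+S_+ES_+$, it suffices to study $T_E$.

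\subsection{Main results}
The form $-i\,d\theta(U,\bar U')$ is a Hermitian metric on $V$. Choose local unitary frames $(U_a)_{a\le q}$ of $\overline{W_-}$ and $(U_j)_{j>q}$ of $W_+$. The index $r$ always runs from $1$ to $n$. At the point where a formula is evaluated, we take the frame $(\bar U_a,U_j)$ of $T^{1,0}X$ to be orthogonal for the given metric too, with squared lengths $1/\mu_r$. Thus the $\mu_r$ are the absolute values of the eigenvalues of $h$. Put $\varrho=\mu_1\cdots\mu_q\,dv/dv_\theta$. We multiply the metric of $F$ by $dv/dv_\theta$, so that adjoints are computed with $dv_\theta$.

Let $\nabla^{TW}$ be the Tanaka--Webster connection and $\nabla^0$ the direct sum of its projections to $W_-$ and $W_+$. The second fundamental form of the splitting is
$$\beta_{aj}=h(\nabla^{TW}\bar U_a,U_j),\qquad\beta_{aj,r}=\beta_{aj}(U_r),\quad\beta_{aj,\bar r}=\beta_{aj}(\bar U_r).$$
Let $\eta$ be the one-form which vanishes on $V$ and $\mct$ and whose values $\eta_r=\eta(\bar U_r)$ are $\eta_a=\sum_{j>q}\beta_{aj,j}$ and $\eta_j=\sum_{a\le q}\beta_{aj,a}$. Regard $\partial_bf$ and $\bar\partial_bf$ as one-forms vanishing on $\mct$. We give $L$ the unitary connection
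\begin{equation}\label{connL}
\nabla^L=\nabla^0+\tfrac12(d+\partial_b-\bar\partial_b)\log\varrho+\eta-\bar\eta,
\end{equation}
and $L^\perp$ any unitary connection.

Restriction to Reeb orbits yields coefficients which do not depend on the phase. If $K$ has the form (\ref{fio}), we identify fibres by parallel transport along $\mct$ and define the \emph{diagonal symbol} $b[K]\sim\sum_jb_j[K](x)t^{m-j}$ by
$$K(x,e^{-\sigma\mct}x)\equiv\frac1{(2\pi)^{n+1}}\int_0^\infty e^{it\sigma}t^n\,b[K](x,t)\,dt\qquad(\sigma\text{ near }0).$$
Along the orbit, $\phi=\sigma(1+\frac12\sigma\mct_y^2\phi+\cdots)$. Rescaling $t$ removes the second factor \cite[Lemma 4.1]{hs}, and $\sigma$ acts on amplitudes as $i\partial_t$. So for every representation (\ref{fio}) we have, on the diagonal, $k_0=b_0$ and
\begin{equation}\label{anyphase}
k_1=b_1+i(n+m)\nabla_{\mct,y}k_0+\tfrac i2(n+m)(n+m+1)(\mct_y^2\phi)\,k_0 .
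\end{equation}

Use $\zeta_r=i\xi(\bar U_r)$, $\bar\zeta_r$ and $t=\xi(\mct)$ as fibre coordinates on $T^*X$. Symbols and their fibre derivatives are evaluated at $\xi=\theta(x)$. For a scalar symbol $f$ put
$$P(f)=\sum_r\Big[\partial_{\zeta_r}\partial_{\bar\zeta_r}f+\Div\big((\partial_{\bar\zeta_r}f)U_r+(\partial_{\zeta_r}f)\bar U_r\big)\Big].$$
For $E\in L^m_{\rm cl}(X,F)$ with principal symbol $e_0$, put $e(x)=e_0(x,\theta(x))$ and $\mce=\tr(\tau e)$. Let $e_{\rm sub}(x)$ be the subprincipal symbol, with respect to $dv_\theta$, of the scalar operator $\tau E\tau$, written in a frame of $L$ which is $\nabla^L$-parallel at $x$. Finally, let $\iota_r$ be contraction with the $r$-th vector of the frame $(U_a,\bar U_j)$ of $T^{0,1}X$, let $\epsilon_r$ be exterior multiplication by the dual covector, and put $I_{aj}=\iota_a\epsilon_j$.

\begin{theorem}\label{main}
Let $0\le q\le n$, $m\in\mathbb R$ and $E\in L^m_{\rm cl}(X,F)$. For every Hermitian metric and volume form, $b_0[T_E]=\mce\tau$ and
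\begin{equation}\label{b1}
\begin{split}
b_1[T_E]={}&\mce\Big(\kappa\tau+\sum_r[\alpha_r,\alpha_r^*]+\chi+\chi^*\Big)+\Big(\mce_1+\Div\sum_r(\bar U_r\mce)U_r\Big)\tau\\
&-\sum_r\big((U_r\mce)\alpha_r+(\bar U_r\mce)\alpha_r^*\big),
\end{split}
\end{equation}
where
\begin{equation}\label{E1}
\begin{split}
\mce_1={}&e_{\rm sub}+\tfrac12P(\tr\tau e_0)-\tfrac{im}2\mct\mce+\tr(e\chi+\chi^*e)\\
&+\Div\sum_r\big(\tr(e\alpha_r)U_r+\tr(\alpha_r^*e)\bar U_r\big)\\
&+\sum_r\tr\big((\partial_{\zeta_r}e_0)\alpha_r+\alpha_r^*\partial_{\bar\zeta_r}e_0+\alpha_r^*(e-\mce)\alpha_r\big).
\end{split}
\end{equation}
The function $\kappa$ and the maps $\alpha_r,\chi\in\Hom(L,L^\perp)$ do not depend on $E$. One has
\begin{equation}\label{kappa}
\kappa=\tfrac12R+\tfrac12\sum_rd\big(\eta-\bar\eta+(\partial_b-\bar\partial_b)\log\varrho\big)(U_r,\bar U_r),
\end{equation}
and $\alpha_r=\sum_{a\le q<j}\alpha_{aj,r}I_{aj}\tau$, where for $a,b\le q<j,k$
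\begin{equation}\label{alpha}
\alpha_{aj,k}=\frac{(\mu_a+\mu_k)\beta_{ak,\bar j}-\mu_k\beta_{aj,\bar k}}{\mu_a+\mu_j+\mu_k},\qquad
\alpha_{aj,b}=\frac{\mu_a}{\mu_j}\,\frac{\mu_b\beta_{aj,\bar b}-(\mu_b+\mu_j)\beta_{bj,\bar a}}{\mu_a+\mu_b+\mu_j}.
\end{equation}
The map $\chi$ is given explicitly in Proposition \ref{chi}.
\end{theorem}

For $q=0$ the maps $\alpha_r,\chi$ vanish. With the Levi metric and its volume form, $\kappa=R/2$ and $\Div\sum(\bar U_r\mce)U_r=-\frac12\square_b\mce$, so (\ref{anyphase}) and (\ref{b1}) give the formula of Theorem \ref{old}. For $0<q<n$, the coefficient $b_1$ has components off $L$, and it depends on all four blocks of $e_0$ with respect to $L\oplus L^\perp$.

\begin{remark}
Formulas (\ref{b1}) and (\ref{E1}) use neither integrability nor the Kohn Laplacian. We prove them for every Szeg\H{o} projector on a contact manifold (Theorem \ref{general}).
\end{remark}

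The next result gives every coefficient. Fix $p\in X$. Let $\widehat E$ and $\square_0+\square'$ be the anisotropic Taylor series of $E$ and $\square_b$ at $p$, with $\square_0$ the leading term, and let $\ev$ be evaluation of a kernel at the origin (Sect.\ \ref{local}). Let $S_0$ be the projection onto $\ker\square_0$ and $G$ the partial inverse of $\square_0$. Both are explicit (Sect.\ \ref{higher}).

\begin{theorem}\label{all}
Put
$$\mcr=\sum_{k\ge1}(-G\square')^kS_0,\qquad \mathcal S=\sum_{l\ge0}(-1)^l(S_0+\mcr)(\mcr^*\mcr)^l(S_0+\mcr^*).$$
Under the assumptions of Theorem \ref{main},
$$\sum_{j\ge0}b_j[T_E](p)\,t^{m-j}=\ev\big(\mathcal S\widehat E\mathcal S\big).$$
Finitely many terms contribute to $b_j$, each with at most $2j$ factors $G$. Moreover, $T_E$ is smoothing if and only if $\tr b_j[T_E]=0$ on $X$ for all $j$.
\end{theorem}
This expresses $b_j$ through Taylor coefficients. For $j\ge2$ we do not rewrite it in terms of curvature.

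We mention the closest earlier results besides \cite{hs,hsh}. For $q=0$ and $E=1$, Chang, Herrmann and Hsiao \cite{chh} allow Reeb-invariant volume forms, and Palmieri and Shen \cite{ps} identify all coefficients on Sasakian manifolds. For line bundles of mixed curvature, Hsiao \cite{h2} computed the trace of the second Bergman coefficient on $\mathbb C^n$, and W.~Lu \cite{lu} computed the full coefficient for metrics compatible with the curvature. These two results correspond to circle bundles and $E=1$. On symplectic manifolds, the appearance of the Hermitian scalar curvature is known from Ma and Marinescu \cite{mm}, and Charles \cite{charles} defined a subprincipal symbol for Toeplitz operators. Our rescaling is that of the Heisenberg calculus \cite{beg}, used in the spirit of \cite[Ch.\ 4]{mm}. The block diagonalization in Sect.\ \ref{reduction} and the series in Theorem \ref{all} adapt standard perturbation theory \cite{kato}.

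\subsection{Products of Toeplitz operators}
The second coefficient of $T_fT_g$ is proposed in \cite[Sect.\ 1.2]{hs} as the next step towards an explicit CR star product. We compute it for general symbols.

\begin{theorem}\label{product}
Let $E,E'$ have orders $m,m'$. Then $b_0[T_ET_{E'}]=\mce\mce'\tau$, and $b_1[T_ET_{E'}]$ is given by (\ref{b1}) with $\mce$ replaced by $\mce\mce'$ and $\mce_1$ replaced by
$$\mce\mce_1'+\mce_1\mce'-im\,\mce\,\mct\mce'-\sum_r(U_r\mce)(\bar U_r\mce').$$
\end{theorem}
Multiplication by a function has $\mce_1=0$. Hence, in the expansion $T_fT_g\sim T_{fg}+T_{\widehat C_1(f,g)}+\cdots$ of Galasso and Hsiao \cite{gh}, the principal symbol of $\widehat C_1(f,g)$ at $t\theta$ is $-t^{-1}\sum_r(U_rf)(\bar U_rg)$. Its antisymmetric part was found in \cite{gh}.

\section{Preliminaries}
\subsection{Szeg\H{o} projectors on contact manifolds}
In this section and the next, $(X,\theta)$ is any compact contact manifold. We fix a subbundle $V\subset\mathbb C\otimes\ker\theta$ of rank $n$ on which $d\theta$ vanishes and $-i\,d\theta(U,\bar U')$ is positive definite, and a local unitary frame $(U_r)$. We equip $V$ with the unitary connection determined by
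$$\nabla^V_{\bar U}U'=[\bar U,U']_V,\qquad\nabla^V_\mct U'=[\mct,U']_V,$$
where the subscript denotes projection along $\bar V\oplus\mathbb C\mct$. Let $F$ be a Hermitian bundle, $\tau$ the orthogonal projection onto a line subbundle $L$, and $\nabla$ a unitary connection preserving $L$. We write $\nabla_r=\nabla_{U_r}$, $\nabla_{\bar r}=\nabla_{\bar U_r}$, $\tau^\perp=1-\tau$ and $\Sigma=\{t\theta:t>0\}$. Curvatures of line bundles are denoted by $\Theta$.

By Darboux's theorem, each $p\in X$ is the origin of coordinates $(z,s)\in\mathbb C^n\times\mathbb R$ with
$$\theta=ds+\tfrac i2\sum(z_rd\bar z_r-\bar z_rdz_r),\qquad U_r(p)=\partial_{z_r}.$$
Together with unitary frames of $L$ and $L^\perp$ which are parallel along $\mct=\partial_s$, they form an \emph{adapted chart}. We write $x=(z,s)$, $y=(z',s')$, $w=z-z'$ and $g_0=\frac i2(|z|^2+|z'|^2-2z\cdot\bar z')$.

\begin{definition}\label{szego}
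Let $\phi$ be a phase as in (\ref{fio}), given locally up to equivalence. Assume that in adapted charts $\phi=s-s'+g_0$ up to terms of order at least three, where $s,s'$ count twice. Let $\mci^m$ be the class of operators which are smoothing off the diagonal and locally of the form (\ref{fio}). A \emph{Szeg\H{o} projector} for $(\theta,V,L)$ is an operator $S\in\mci^0$ with $S^2\equiv S\equiv S^*$ and $b_0[S]=\tau$, for a phase such that $\mci^m\mci^{m'}\subset\mci^{m+m'}$ and $(\mci^m)^*=\mci^m$.
\end{definition}
Composition with a classical pseudodifferential operator of order $m'$ maps $\mci^m$ to $\mci^{m+m'}$ \cite{ms}.

\subsection{Local representations}\label{local}
As in \cite{hsh} and \cite[Sect.\ 3.2]{gh}, Malgrange preparation and division, followed by integration by parts in $t$, bring $K\in\mci^m$ near $p$ to the form
\begin{equation}\label{reduced}
K(x,y)\equiv\frac1{(2\pi)^{n+1}}\int_0^\infty e^{it(s-s'+g(z,z',s))}t^nk(z,z',s,t)\,dt .
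\end{equation}
Here $g(z,z,s)=0$, $g=O(|z|^2+|z'|^2)$, $\im g\ge c|w|^2$, and $g-g_0$ has order at least three. In particular $b[K]=k(z,z,s,t)$.

Let $\mathcal F$ be the space of Schwartz functions whose Fourier transform $\hat u(z,t)$ in $s$ vanishes for $t$ outside a compact subset of $\mathbb R_+$. Put $\Pi_0=(t/2\pi)^ne^{itg_0}$. Let $f$ be a matrix polynomial in $z,\bar z,z',\bar z',s$ whose coefficients are finite sums of powers of $t$. The \emph{model operator} $f\Pi_0$ acts on $\mathcal F$ by
$$u\mapsto\frac1{2\pi}\int e^{its}f\,\Pi_0(z,z',t)\,\hat u(z',t)\,dz'dt,$$
where $dz'$ is $2^n$ times Lebesgue measure. It determines $f$, and we put $\ev(f\Pi_0)=f(0,0,0,t)$. Model operators are closed under products and adjoints, by Gaussian integration and because $s$ acts as $i\partial_t$. We give $z,z'$ degree $-1$, $s$ degree $-2$ and $t$ degree $2$.

Put $Z_r=\partial_{z_r}+\frac i2\bar z_r\partial_s$, $A_r=\bar Z_r$ and $A_r^*=-Z_r$. Then $[A_r,A_k^*]=t\delta_{rk}$, and $\Pi_0$ is the orthogonal projection onto the joint kernel of the $A_r$. If $f$ is independent of $s$,
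\begin{equation}\label{ladder}
A_r(f\Pi_0)=(\partial_{\bar z_r}f)\Pi_0,\qquad A_r^*(f\Pi_0)=(t\bar w_rf-\partial_{z_r}f)\Pi_0 .
\end{equation}

\begin{lemma}\label{taylor}
Let $K$ be a classical pseudodifferential operator of order $m$ or an element of $\mci^m$, cut off near $p$. Put $\delta_\ve u(z,s)=u(z/\ve,s/\ve^2)$. For $u\in\mathcal F$,
$$\delta_\ve^{-1}K\delta_\ve u\sim\sum_{j\ge0}\ve^{j-2m}K_{(j)}u$$
in the Schwartz topology, where $K_{(j)}$ has degree $2m-j$. The Taylor series $\widehat K=\sum K_{(j)}$ respects products and adjoints and vanishes for smoothing operators. For $K\in\mci^m$ its terms are model operators, and $\ev\widehat K=b[K](p,t)$.
\end{lemma}
\begin{proof}
Conjugation replaces a symbol $e(z,s,\xi,t)$ by $e(\ve z,\ve^2s,\xi/\ve,t/\ve^2)$. In (\ref{reduced}) it replaces $g$ by $\ve^{-2}g(\ve z,\ve z',\ve^2s)$ and $k$ by $k(\ve z,\ve z',\ve^2s,t/\ve^2)$. The variable $t$ stays in a compact subset of $\mathbb R_+$. So each homogeneous term of the symbol gives an integrand which is a power of $\ve$ times a function smooth up to $\ve=0$. The derivatives of this function grow polynomially, uniformly in $\ve$, with an additional factor $e^{-ct|w|^2}$ in the case of (\ref{reduced}). Differentiating in $t$ or $\xi$ does not increase the growth in the dual variable. Taylor's formula in $\ve$ and integration by parts now give the expansion and the formula for $\ev\widehat K$.

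The operators $K_{(j)}$ preserve $\mathcal F$, and $\delta_\ve^{-1}K\delta_\ve$ is continuous on Schwartz space with bounds polynomial in $1/\ve$. Hence expansions may be composed. Pairing with elements of $\mathcal F$ gives the statement about adjoints.
\end{proof}

We write $K=\mco(\ell)$ if $\widehat K$ has no terms of degree $>\ell$ in any adapted chart at any point. The term of degree $\ell$ is then the \emph{model} of $K$. Under composition, these degrees add and models multiply. The models of $\nabla_{\bar r}$ and $\nabla_r$ are $A_r$ and $-A_r^*$. A pseudodifferential operator $E$ of order $m$ is $\mco(2m)$ with model $e(p)t^m$. It is $\mco(2m-3)$ if its principal symbol vanishes to third order on $\Sigma$ and its subprincipal symbol vanishes on $\Sigma$.

We write $D^m$ for an operator with full symbol $t^m$ near $\Sigma$, so that $D=-i\nabla_\mct$ there. Changes of adapted chart commute with translations in $s$, so they preserve $D^m$ near $\Sigma$.

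\begin{lemma}\label{models}
Let $K\in\mci^m$ be $\mco(\ell)$, where $2m-\ell\in\mathbb N_0$. Its model is $f(w,\bar w,t)\Pi_0$, where $f$ is a polynomial on $\ker\theta_p$ which is independent of the chart and smooth in $p$. As a polynomial in $(w,\bar w)$, $f$ has degree at most $2m-\ell$ and the parity of $2m-\ell$. If right multiplication by $\tau\Pi_0$ fixes the model, then $f=f\tau$ and $f$ depends only on $\bar w$ and $t$.
\end{lemma}
\begin{proof}
Consider the condition that each $k_j$ in (\ref{fio}) vanishes to order $2m-2j-\ell$ on the diagonal. Passing to (\ref{reduced}) multiplies $k_j$ by a function equal to $1$ on the diagonal, subtracts a multiple of the phase, and moves the quotient to $k_{j+1}$. This preserves the condition. It also preserves the restriction to $\ker\theta_p$ of the Taylor term of order exactly $2m-2j-\ell$.

Under this condition, Lemma \ref{taylor} shows that $K=\mco(\ell)$ and that $f$ is the sum of these Taylor terms times $t^{m-j}$. If $f=0$ at every point, the reduced amplitude satisfies the condition for $\ell-1$. By descending induction, the condition is therefore equivalent to $K=\mco(\ell)$. This proves all but the last assertion, which follows from $\Pi_0A_r^*=0$ and the adjoint of (\ref{ladder}).
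\end{proof}

\subsection{The diagonal symbol}
If $K=\mco(\ell)$, then $b[K]=O(t^{\ell/2})$, and the term of that order is the value of the model polynomial at $w=0$. For a smooth bundle map $f$ we have $b[fK]=fb[K]$. Directly from the definition, the identities
$$b[Kf]=b[K]f,\qquad b[K^*]=b[K]^*,\qquad b[D^{\pm1}K]=t^{\pm1}b[K]$$
hold up to terms one order lower in $t$.

\begin{lemma}\label{comm}
Let $K\in\mci^{m+N}$, $N\in\mathbb N_0$, be $\mco(2m)$, and let $\theta(Y)=0$. For any connections on the source and target,
$$b[\nabla_YK-K\nabla_Y]=(\nabla_Y+\Div Y)\,b[K]+O(t^{m-1}).$$
\end{lemma}
\begin{proof}
By the rules above we may assume the connections trivial. If $Y=Z_r$ or $\bar Z_r$, the kernel of $[Y,K]$ is $(Y_x+Y_y)K$, and $Y$ commutes with the Reeb flow. Hence $b[[Y,K]]=Yb[K]$. Also $b[KY]=O(t^m)$, since $KY=\mco(2m+1)$ and only exponents in $m+\mathbb Z$ occur. The general case follows from $[fY,K]=f[Y,K]+[f,KY]+K\circ(Yf)$.
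\end{proof}

\section{The second coefficient of a Toeplitz kernel}
Let $S$ be a Szeg\H{o} projector. Its model is $\tau\Pi_0$. Since $A_r\Pi_0=0$, the operator $\nabla_{\bar r}S\in\mci^1$ is $\mco(0)$. By Lemma \ref{models}, its model polynomial is the sum of a constant $\alpha_r\in\Hom(L,F)$ and a quadratic form in $\bar w$. We call $\nabla$ \emph{normalized} if $\tau\alpha_r=0$ for all $r$. This is achieved by adding to $\nabla^L=\nabla|_L$ a unique imaginary one-form vanishing on $\mct$, which does not affect diagonal symbols.

\begin{theorem}\label{general}
Let $S$ be a Szeg\H{o} projector on a contact manifold, and let $\nabla$ be normalized. Then $b_0[T_E]=\mce\tau$, and (\ref{b1}), (\ref{E1}) and Theorem \ref{product} hold, with $\alpha_r$ as above, $\chi=\tau^\perp b_1[S]\tau$ and
$$\kappa=\sum_r\big(\tfrac12\Theta^{\det V}+\Theta^L\big)(U_r,\bar U_r).$$
\end{theorem}
The proof is local and occupies this section. Throughout it, repeated indices are summed from $1$ to $n$.

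\subsection{Reduction to a line bundle}\label{reduction}
The model of $\tau^\perp S=\mco(-1)$ is linear in $\bar w$. Applying $A_r$ shows that it equals $\alpha_r\bar w_r\Pi_0$. By Lemma \ref{models} and (\ref{ladder}), there are smooth $\chi,\psi_{kl}\in\Hom(L,L^\perp)$ such that
$$\tau^\perp S=CS+\mco(-3),\qquad C=D^{-1}(\chi-\alpha_r\nabla_r)+D^{-2}\psi_{kl}\nabla_k\nabla_l .$$
We prove the theorem with this $\chi$. The case $E=1$ then identifies it with $\tau^\perp b_1[S]\tau$.

Note that $C=\tau^\perp C\tau=\mco(-1)$. Put
$$J=\tau+C-\tfrac12C^*C,\qquad S'=J^*SJ .$$
Then $J^*J=\tau+\mco(-4)$ and $J^*S=(\tau+\frac12C^*C)S+\mco(-3)$, whence $JJ^*S=S+\mco(-3)$. So $S'$ acts on $L$, is self-adjoint modulo smoothing operators, and satisfies
\begin{equation}\label{Sprime}
S=JS'J^*+\mco(-3),\qquad S'^2=S'+\mco(-3),\qquad S'=\tau S\tau+\mco(-2).
\end{equation}
Since $\nabla$ is normalized, the model of $\nabla_{\bar r}S'=\mco(0)$ is a combination of the operators $t^{-1}A_k^*A_l^*\Pi_0$. As $\Pi_0A_k^*=0$, every pseudodifferential operator $Q$ of order $m$ on $L$ satisfies
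\begin{equation}\label{kill}
S'Q\nabla_{\bar r}S'=\mco(2m-1),\qquad S'\nabla_{\bar r}^*QS'=\mco(2m-1).
\end{equation}
Here $\nabla_{\bar r}^*=-\nabla_r-\Div U_r$.

\begin{lemma}\label{leibniz}
Let $K$ be as in Lemma \ref{comm}, with source $L$. Assume that $K=K\tau S\tau+\mco(2m-2)$ and that its model is $ft^m\Pi_0$ with $f$ independent of $w,\bar w$. Then $b[\nabla_rK]=(\nabla_rf)t^m+O(t^{m-1})$.
\end{lemma}
\begin{proof}
By Lemma \ref{comm}, $b[\nabla_rK]=\nabla_rb[K]-b[K\nabla_{\bar r}^*]+O(t^{m-1})$. The operator $K\nabla_{\bar r}^*=K(\tau\nabla_{\bar r}S\tau)^*+\mco(2m-1)$ is $\mco(2m)$, and its model vanishes at $w=0$.
\end{proof}

\subsection{Point-wise computations}
\begin{proposition}\label{point}
For smooth functions $f,f'$,
\begin{gather}
b[S'fD^mS']=ft^m+\Big(\kappa f+\Div\big((\bar U_rf)U_r\big)\Big)t^{m-1}+O(t^{m-2}),\label{pt1}\\
\begin{split}
S'fD^m(1-S')f'D^{m'}S'={}&S'(U_rf)(\bar U_rf')D^{m+m'-1}S'\\&+\mco(2m+2m'-3).
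\end{split}\label{pt2}
\end{gather}
\end{proposition}
\begin{proof}
\emph{Choice of chart.} In an adapted chart at $p$, $\bar V$ has a frame $\bar Y_r=\bar Z_r+\nu_{rk}Z_k$ with $\nu$ symmetric and $\nu(0)=0$. The Hamiltonian flow of a real cubic form $H(z,\bar z)$ lifts to a change of adapted chart. This changes the terms of $\nu_{rk}$ linear in $(z,\bar z)$ by a fixed non-zero multiple of $\partial_{\bar z_r}\partial_{\bar z_k}H$. We can thus remove the terms linear in $z$ and the totally symmetric part of those linear in $\bar z$:
$$\nu_{rk}=N_{rkl}\bar z_l+O(|z|^2+|s|),\qquad N_{rkl}=N_{krl},\quad N_{rkl}+N_{klr}+N_{lrk}=0.$$
Choose the frame of $L$ so that its connection form $\Gamma$ vanishes at $p$. Put $\nu_{rk,jl}=\partial_{z_j}\partial_{z_l}\nu_{rk}(0)$ and $\Gamma_{r,j}=\partial_{z_j}\Gamma(\bar Y_r)(0)$. Then $\Theta^L(U_r,\bar U_r)=2\re\Gamma_{r,r}$ at $p$.

Let $\Gamma'$ be the connection form of $\det V$ in the frame $Y_1\wedge\dots\wedge Y_n$. Modulo $\mct$,
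$$[\bar Y_r,Y_k]=(\bar Y_r\bar\nu_{kl})\bar Z_l-(Y_k\nu_{rl})Z_l .$$
Hence $\Gamma'(\bar Y_r)=-Y_k\nu_{rk}$ up to terms vanishing to second order, and at $p$
$$Y_r\Gamma'(\bar Y_r)=-\nu_{rk,rk}-N_{rkl}\bar N_{klr}=-\nu_{rk,rk}+\tfrac12|N|^2 .$$
Moreover $\Gamma'$ vanishes at $p$, and $\Gamma'+\bar\Gamma'=d\log\det(1-\bar\nu\nu)$. So $d\Gamma'(U_r,\bar U_r)=2\re Y_r\Gamma'(\bar Y_r)+|N|^2$ at $p$, and
\begin{equation}\label{kappap}
\kappa(p)=|N|^2-\re\nu_{rk,rk}+2\re\Gamma_{r,r}.
\end{equation}

\emph{The equations.} Write $\widehat{S'}=\Pi_0+S_1+S_2+\cdots$, with $S_j$ of degree $-j$, and put $K_j=(1-\Pi_0)S_j\Pi_0$. Self-adjointness and (\ref{Sprime}) give
$$S_1=K_1+K_1^*,\qquad S_2=K_2+K_2^*+K_1K_1^*-K_1^*K_1 .$$
Since $\Pi_0K_j=0$, the operators $A_rK_j$ determine $K_j$, and $K_j$ is independent of $s$ if they are.

Give $\bar z,\bar z'$ \emph{charge} $1$ and $z,z'$ charge $-1$. Charge is additive under composition, $A_r$ has charge $-1$, and $\ev$ vanishes on terms of non-zero charge. Choose smooth $c_{rkl}=c_{rlk}$ such that
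$$Q_r=\nabla_{\bar Y_r}-\tfrac12c_{rkl}\nabla_{Y_k}\nabla_{Y_l}D^{-1}$$
satisfies $Q_rS'=\mco(-1)$. By (\ref{Sprime}) and Lemma \ref{models}, the model polynomial of $Q_rS'$ is an odd polynomial in $\bar w$, so all its terms have positive charge. Write $\widehat Q_r=A_r+Q_{r,1}+Q_{r,2}+\cdots$. With $c$ evaluated at $p$,
$$Q_{r,1}=-N_{rkl}\bar z_lA_k^*-\tfrac1{2t}c_{rkl}A_k^*A_l^*,$$
which has charge $2$. The part of $Q_{r,2}\Pi_0$ of charge $-1$ is
\begin{equation}\label{Q2}
\big(-\tfrac t2\nu_{rk,jl}z_jz_l\bar w_k+\Gamma_{r,j}z_j+\tfrac12c_{rkl}\bar N_{klj}z_j\big)\Pi_0 .
\end{equation}
Its last term comes from $Y_k=-A_k^*+\bar N_{klj}z_jA_l+\cdots$.

\emph{First order.} Write $K_1=v_1\Pi_0$. The equation $A_rK_1=-Q_{r,1}\Pi_0$ reads
$$\partial_{\bar z_r}v_1=tN_{rkl}\bar w_k\bar z'_l+\tfrac t2c'_{rkl}\bar w_k\bar w_l,\qquad c'_{rkl}=c_{rkl}-N_{klr}.$$
Since mixed derivatives commute, $c'$ is totally symmetric. Therefore
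$$v_1=\tfrac t2N_{rkl}\bar w_r\bar w_k\bar z'_l+\tfrac t6c'_{rkl}\bar w_r\bar w_k\bar w_l,$$
because this solution satisfies $\Pi_0K_1=0$ by (\ref{ladder}). Thus $K_1$ has charge $3$. The symmetric part of $N$ is zero, so $v_1(0,z)=-v_1(z,0)$ and $c_{rkl}\bar N_{klr}=|N|^2$. The first identity gives $\ev(K_1K_1^*)=\ev(K_1^*K_1)$.

\emph{Second order.} All terms of $A_rK_2+Q_{r,1}K_1+Q_{r,2}\Pi_0$ have positive charge. So if $v_2\Pi_0$ is the part of $K_2$ of charge zero, then $A_r(v_2\Pi_0)$ is minus (\ref{Q2}). In particular $v_2$ is independent of $s$, and at $z'=0$
$$v_2=\ev K_2+\tfrac t4\nu_{rk,jl}z_jz_l\bar z_r\bar z_k-\big(\Gamma_{r,j}+\tfrac12c_{rkl}\bar N_{klj}\big)z_j\bar z_r .$$
As $\Pi_0K_2=0$, this polynomial has mean zero for the weight $e^{-t|z|^2}$. Hence
$$t\ev K_2=-\tfrac12\nu_{rk,rk}+\Gamma_{r,r}+\tfrac12|N|^2 .$$
Comparing with (\ref{kappap}), we obtain $\ev S_2=2\re\ev K_2=\kappa(p)/t$.

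\emph{Conclusion.} Let $f(p)+f_1+f_2+\cdots$ be the Taylor series of $f$, and consider the term of degree $2m-2$ in $\ev(\widehat{S'}\widehat ft^m\widehat{S'})$. Products containing both $f_1$ and $S_1$ have non-zero charge. The factor $t^m$ commutes with $\Pi_0$, $S_1$ and the part of $S_2$ of charge zero, so $f(p)$ contributes $f(p)t^m\ev S_2$. There remains $t^m\ev(\Pi_0f_2\Pi_0)$. We have
$$\ev(\Pi_0z_r\bar z_k\Pi_0)=\frac{\delta_{rk}}t,\qquad\ev(\Pi_0s\Pi_0)=-i\ev\big((\partial_t\Pi_0)\Pi_0\big)=-\frac{in}{2t}.$$
So the remaining term is $t^{m-1}Z_r\bar Z_rf(0)$. Since $\partial_z\nu(0)=0$, we have $Z_r\bar Z_rf(0)=\Div((\bar U_rf)U_r)(p)$. This proves (\ref{pt1}).

Next, $(1-\Pi_0)S_1=S_1\Pi_0$. So $(1-S')f'D^{m'}S'$ is $\mco(2m'-1)$, with model
$$t^{m'}(1-\Pi_0)f_1'\Pi_0=t^{m'-1}(\bar U_rf')A_r^*\Pi_0 .$$
Likewise $S'fD^m(1-S')$ has model $t^{m-1}(U_rf)\Pi_0A_r$. Multiplying the two gives (\ref{pt2}).
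\end{proof}

\subsection{Pseudodifferential symbols and products}
\begin{lemma}\label{wick}
Let $E$ be a classical pseudodifferential operator of order $m$ on $L$. Then
\begin{align}
S'ES'&=S'\Big(eD^m+\big(e_{\rm sub}+\tfrac12P(e_0)-\tfrac{im}2\mct e\big)D^{m-1}\Big)S'+\mco(2m-3),\label{w1}\\
-S'E\nabla_rS'&=S'\big(\Div(eU_r)+\partial_{\zeta_r}e_0\big)D^mS'+\mco(2m-1).\label{w2}
\end{align}
\end{lemma}
\begin{proof}
The operator $\nabla_{\bar r}$ has principal symbol $\zeta_r$ and subprincipal symbol $-\frac12\Div\bar U_r$. On $\Sigma$ we have $\frac1i\{\zeta_r,\bar\zeta_k\}=t\delta_{rk}$ and $\{\zeta_r,\zeta_k\}=\{\zeta_r,t\}=0$. Also $\frac1i\{\zeta_r,f\}=\bar U_rf$ and $\{t,f\}=\mct f$ for $f\in C^\infty(X)$.

Quantize the Taylor polynomial of $e_0$ of degree two in $(\zeta,\bar\zeta)$ as
$$E^\sharp=eD^m+(\partial_{\zeta_r}e_0)D^{m-1}\nabla_{\bar r}+\nabla_{\bar r}^*(\partial_{\bar\zeta_r}e_0)D^{m-1}+E^{(2)},$$
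where in the quadratic part $E^{(2)}$ the factors $\nabla_{\bar k}^*$ stand to the left of the factors $\nabla_{\bar r}$. The subprincipal symbol of a product is $e_{\rm sub}e_0'+e_0e'_{\rm sub}+\frac1{2i}\{e_0,e_0'\}$. So at $\theta$ the four summands have subprincipal symbols
$$\tfrac{im}2\mct e,\quad-\tfrac12\Div\big((\partial_{\zeta_r}e_0)\bar U_r\big),\quad-\tfrac12\Div\big((\partial_{\bar\zeta_r}e_0)U_r\big),\quad-\tfrac12\partial_{\zeta_r}\partial_{\bar\zeta_r}e_0 .$$
Hence $E-E^\sharp=(e_{\rm sub}+\frac12P(e_0)-\frac{im}2\mct e)D^{m-1}+\mco(2m-3)$. Between two factors $S'$, the linear terms of $E^\sharp$ are $\mco(2m-3)$ by (\ref{kill}). So is $E^{(2)}$, because $A_r\Pi_0=\Pi_0A_r^*=0$. This proves (\ref{w1}).

For (\ref{w2}), write $-E\nabla_r=\nabla_{\bar r}^*E+(\Div U_r)E+[\nabla_r,E]$ and use (\ref{kill}). The commutator has order $m$, and its principal symbol at $\theta$ is $U_re+\partial_{\zeta_r}e_0$.
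\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By (\ref{Sprime}), $T_E=JKJ^*+\mco(2m-3)$ with $K=S'J^*EJS'$. Modulo $\mco(2m-3)$,
$$J^*EJ=\tau E\tau+\tau EC+C^*E\tau+\big(C^*EC-\tfrac12C^*CE\tau-\tfrac12\tau EC^*C\big).$$
Place each term between two factors $S'$. The first is treated by (\ref{w1}). Each of the others has the form $S'fD^{m-1}S'+\mco(2m-3)$. For $\tau EC$, apply (\ref{w2}) to $\tau ED^{-1}\alpha_r$, and note that $\Pi_0A_k^*=0$ removes the terms with $\psi_{kl}$. This gives
$$f=\tr(e\chi)+\Div\big(\tr(e\alpha_r)U_r\big)+\tr\big((\partial_{\zeta_r}e_0)\alpha_r\big).$$
The term $C^*E\tau$ is the adjoint of $\tau E^*C$. The bracket gives $f=\tr(\alpha_r^*(e-\mce)\alpha_r)$, since $C$ has model $t^{-1}\alpha_rA_r^*$. Altogether, with $\mce_1$ as in (\ref{E1}),
\begin{equation}\label{Kform}
K=S'(\mce D^m+\mce_1D^{m-1})S'+\mco(2m-3).
\end{equation}
Now, modulo $\mco(2m-3)$,
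$$JKJ^*=K+CK+KC^*+\big(CKC^*-\tfrac12C^*CK-\tfrac12KC^*C\big).$$
The symbol $b[K]$ is given by (\ref{pt1}). By Lemma \ref{leibniz},
$$b[CK]=\big(\mce\chi-(U_r\mce)\alpha_r\big)t^{m-1}+O(t^{m-2}).$$
Applying this to $K^*$ and taking adjoints, we find that $KC^*$ contributes $\mce\chi^*-(\bar U_r\mce)\alpha_r^*$ to $b_1$. The bracket is $\mco(2m-2)$. Since $\ev(A_r^*\Pi_0A_k)=t\delta_{rk}$, it contributes $\mce[\alpha_r,\alpha_r^*]$. This proves (\ref{b1}) and the formula for $b_0$.

For products, $T_ET_{E'}=JKK'J^*+\mco(2m+2m'-3)$. We have $D^m\mce'=\mce'D^m-im(\mct\mce')D^{m-1}+\mco(2m-4)$. Together with (\ref{pt2}), this shows that $KK'$ has the form (\ref{Kform}), with order $m+m'$ and the two functions given in Theorem \ref{product}. The computation of $b[JKJ^*]$ used only (\ref{Kform}), so it applies again.
\end{proof}

\section{The projector of the Kohn Laplacian}\label{kohn}
We return to the CR setting. To prove Theorems \ref{main} and \ref{product}, it remains to show that (\ref{connL}) is normalized and to compute $\kappa$, $\alpha_r$ and $\chi$.

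In this section $a,b,c\le q<j,k,l$, and all sums are displayed. The symbol $\nabla$ denotes $\nabla^0$ on tensors and $\nabla^0+\partial_b\log\varrho$ on the forms to which $\bar\partial_b$ is applied. Thus $\nabla^L=\nabla+\eta-\bar\eta$ along $\ker\theta$. Let $\langle\cdot,\cdot\rangle_0$ be the metric on forms for which the frame $(U_a,\bar U_j)$ is unitary. The $L^2$ product is $\int\varrho\langle Mu,v\rangle_0\,dv_\theta$, where the endomorphism $M$ is $1$ on $L$ and $MI_{aj}=\frac{\mu_j}{\mu_a}I_{aj}M$. A tilde denotes application of $M$; for example, $\tilde\alpha_{aj,r}=\frac{\mu_j}{\mu_a}\alpha_{aj,r}$. Put
$$\Alt x_{ajbk}=x_{ajbk}-x_{bjak}-x_{akbj}+x_{bkaj}.$$

\begin{proposition}\label{chi}
We have $\chi=\sum\chi_{aj}I_{aj}\tau+\frac14\sum\chi_{ajbk}I_{aj}I_{bk}\tau$, where
\begin{align}
\Big(1+\frac{\mu_j}{\mu_a}\Big)\chi_{aj}={}&\Theta^L(\bar U_a,\bar U_j)+\sum_b(\nabla_b+\bar\eta_b)\alpha_{bj,a}+\sum_k(\nabla_k+\bar\eta_k)\tilde\alpha_{ak,j}\notag\\
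&+\sum_{b,k}\Big[\overline{\beta_{bk,j}}(\alpha_{bk,a}+\tilde\alpha_{ak,b})+\overline{\beta_{bk,a}}(\alpha_{bj,k}+\tilde\alpha_{bk,j})\Big],\label{chi2}\\
\chi_{ajbk}={}&\frac{\Alt\big(\mu_b\Xi_{ajbk}+\mu_a\mu_b\mu_j^{-1}\Xi'_{ajbk}\big)}{\mu_a+\mu_b+\mu_j+\mu_k},\label{chi4}
\end{align}
and
\begin{align*}
\Xi_{ajbk}={}&(\nabla_{\bar b}-\eta_b)\beta_{aj,\bar k}+\eta_k\alpha_{aj,b}+\sum_c\beta_{aj,c}\alpha_{ck,b},\\
\Xi'_{ajbk}={}&(\nabla_{\bar k}-\eta_k)\beta_{aj,\bar b}-\eta_b\tilde\alpha_{aj,k}-\sum_l\beta_{aj,l}\tilde\alpha_{bl,k}
-\big((\nabla_{\bar k}M)\alpha_b+(\nabla_{\bar b}M)\alpha_k\big)_{aj}.
\end{align*}
\end{proposition}

\subsection{The first order system}
The tensor $B=\nabla^{TW}-\nabla^0$ is real and satisfies $B\bar U_a=\sum_j\beta_{aj}U_j$ and $B\bar U_j=\sum_a\beta_{aj}U_a$. On $(0,\bullet)$-forms it acts as $\sum(\beta_{aj}I_{aj}+\bar\beta_{aj}\iota_j\epsilon_a)$. Put $\nabla^\pm=\nabla\pm B$. Then
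\begin{equation}\label{dbar}
\bar\partial_b=\sum_k\epsilon_k\nabla^+_{\bar k}+\sum_c\epsilon_c\nabla^+_c,\qquad
\bar\partial_b^*=-M^{-1}\Big(\sum_k\iota_k\nabla^-_k+\sum_c\iota_c\nabla^-_{\bar c}\Big)M .
\end{equation}
The first formula holds because the Tanaka--Webster torsion on $\ker\theta$ is $d\theta\otimes\mct$. For the second, take the adjoint for the parallel indefinite metric and $dv_\theta$. Conjugate by the involution induced by $-1$ on $W_-$, which reverses $B$, and then by $\varrho M$. Taking models in (\ref{dbar}) gives
\begin{equation}\label{box0}
\square_0=\sum_r\mu_rA_r^*A_r+t\mathcal M,\qquad\mathcal M=\sum_a\mu_a\iota_a\epsilon_a+\sum_j\mu_j\epsilon_j\iota_j .
\end{equation}
The operator $\mathcal M$ vanishes on $L$ and is positive on $L^\perp$. Decompose
$$u:=S\tau=u_0+\sum I_{aj}u_{aj}+\tfrac14\sum I_{aj}I_{bk}u_{ajbk}+u_{\ge3}.$$
The displayed components take values in $L$, $u_{ajbk}$ is skew in $a,b$ and in $j,k$, and $u_{\ge3}$ contains at least three factors $I$. We know that $u_{aj}=\mco(-1)$, and we claim that
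\begin{equation}\label{sizes}
u_{ajbk}=\mco(-2),\qquad u_{\ge3}=\mco(-3).
\end{equation}
Grade operators by counting $\iota_a,\epsilon_j$ as $1$ and $\epsilon_a,\iota_j$ as $-1$. In (\ref{dbar}), the coefficients of derivatives have grade at most $1$, and the terms of order zero have grade at most $3$. Their parts of top grade are odd polynomials in $\iota_a,\epsilon_j$, so they anticommute. Hence the part of $\square_b$ of grade $6$ is zero, and its part of grade $4$ is $\mco(0)$. Its part of grade $2$ is $\mco(1)$ by (\ref{box0}). Project $\square_bu\equiv0$ onto the components with at least two factors $I$, and then onto those with at least three. Since $\square_0$ is injective on these components, (\ref{sizes}) follows.

The Taylor series of $\bar\partial_bS$ and $\bar\partial_b^*S$ vanish, by positivity and $S^*\square_bS\equiv0$. The components of these two equations of grades $1$ and $3$ give, modulo $\mco(-2)$,
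\begin{gather}
\nabla^L_{\bar j}u_0=-\sum_b\nabla_bu_{bj}-\sum_{b,k}\overline{\beta_{bk,j}}\,u_{bk},\qquad
\nabla^L_{\bar a}u_0=\sum_k\nabla_k\tilde u_{ak}+\sum_{b,k}\overline{\beta_{bk,a}}\,\tilde u_{bk},\label{e1}\\
\Big[\nabla_{\bar k}u_{aj}+\beta_{aj,\bar k}u_0+\eta_ku_{aj}+\sum_c\beta_{aj,c}u_{ck}\Big]-[j\leftrightarrow k]=-\sum_c\nabla_cu_{ajck},\label{e3}\\
\Big[\nabla_{\bar b}\tilde u_{aj}-\beta_{aj,\bar b}u_0+\eta_b\tilde u_{aj}+\sum_l\beta_{aj,l}\tilde u_{bl}\Big]-[a\leftrightarrow b]=\sum_l\nabla_l\tilde u_{ajbl}.\label{e3*}
\end{gather}
We shall also use the commutation rule for second covariant derivatives along $Y,Y'\in\mathbb C\otimes\ker\theta$:
\begin{equation}\label{ricci}
\nabla^2_{Y,Y'}-\nabla^2_{Y',Y}=-d\theta(Y,Y')\nabla_\mct+\nabla_{B(Y)Y'-B(Y')Y}+\text{curvature}.
\end{equation}
In particular,
\begin{equation}\label{cross}
(\nabla^L_{\bar a}\nabla^L_{\bar j}-\nabla^L_{\bar j}\nabla^L_{\bar a})u_0=\Big(\Theta^L(\bar U_a,\bar U_j)+\sum_b\beta_{bj,\bar a}\nabla^L_b-\sum_k\beta_{ak,\bar j}\nabla^L_k\Big)u_0 .
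\end{equation}

\subsection{The computation of $\kappa$ and $\alpha$}
The models of $u_0$ and $u_{aj}$ are $\Pi_0$ and $\sum_r\alpha_{aj,r}\bar w_r\Pi_0$. So the models of the right-hand sides in (\ref{e1}) are quadratic forms in $\bar w$. This shows that the connection (\ref{connL}) is normalized.

For $U'\in V$ we have $\nabla^V_{\bar U_r}U'=\nabla^0_{\bar U_r}U'-B(U')\bar U_r$. Along $\mct$ the two connections differ by a part of the Webster torsion which exchanges $\overline{W_-}$ and $W_+$, and so has trace zero. Hence $\nabla^V=\nabla^0-\eta+\bar\eta$ on $\det V$. With the connections induced by $\nabla^0$, the bundle $\det V\otimes L^2$ is isomorphic to $\det T^{1,0}X$, on which $\nabla^0=\nabla^{TW}$. The sum of the curvature of the latter over the pairs $(U_r,\bar U_r)$ is $R$. Theorem \ref{general} now gives (\ref{kappa}).

Insert (\ref{e1}) into (\ref{cross}) and compare the models of degree $1$. This gives
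$$\alpha_{aj,k}+\tilde\alpha_{aj,k}+\tilde\alpha_{ak,j}=\beta_{ak,\bar j},\qquad\alpha_{aj,b}+\tilde\alpha_{aj,b}+\alpha_{bj,a}=-\beta_{bj,\bar a}.$$
The models of degree $0$ in (\ref{e3}) and (\ref{e3*}) give
$$\alpha_{aj,k}-\alpha_{ak,j}=\beta_{ak,\bar j}-\beta_{aj,\bar k},\qquad\tilde\alpha_{aj,b}-\tilde\alpha_{bj,a}=\beta_{aj,\bar b}-\beta_{bj,\bar a}.$$
Eliminating $\alpha_{ak,j}$ and $\alpha_{bj,a}$ yields (\ref{alpha}).

\subsection{The computation of $\chi$}
\begin{proof}[Proof of Proposition \ref{chi}]
By (\ref{sizes}), $\chi$ has only the stated components. For $K=\mco(1)$ of integer order, let $\langle K\rangle$ be the coefficient of $t^0$ in $b[K]$. It vanishes if $K=\mco(-1)$, and
\begin{gather*}
\langle u_0\rangle=1,\quad\langle\nabla_{\bar r}u_0\rangle=-\eta_r,\quad\langle\nabla^L_ru_0\rangle=0,\\
\langle\nabla_{\bar r}u_{aj}\rangle=\alpha_{aj,r},\quad\langle\nabla_ru_{aj}\rangle=0,\quad\langle Du_{aj}\rangle=\chi_{aj}.
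\end{gather*}
The third identity is Lemma \ref{leibniz}. That lemma also applies to $\nabla_{\bar r}u_{aj}$ and $\nabla_{\bar r}\tilde u_{aj}$. Indeed, their model polynomials are constant, and they have the form $K\tau$ with $K\equiv KS=\mco(0)$, so that $K\tau^\perp S\tau=\mco(-2)$. The source carries the connection $\nabla^L$, so the derivative in the lemma is $\nabla_r+\bar\eta_r$. By (\ref{ricci}),
\begin{align*}
\langle\nabla_{\bar a}\nabla_bu_{bj}\rangle&=(\nabla_b+\bar\eta_b)\alpha_{bj,a}-\delta_{ab}\chi_{aj}+\sum_k\overline{\beta_{bk,a}}\,\alpha_{bj,k},\\
\langle\nabla_{\bar j}\nabla_k\tilde u_{ak}\rangle&=(\nabla_k+\bar\eta_k)\tilde\alpha_{ak,j}-\delta_{jk}\tilde\chi_{aj}+\sum_b\overline{\beta_{bk,j}}\,\tilde\alpha_{ak,b}.
\end{align*}
Apply $\langle\cdot\rangle$ to (\ref{cross}). The right-hand side gives $\Theta^L(\bar U_a,\bar U_j)$. On the left, the outer $\nabla^L$ may be replaced by $\nabla$, because $\langle\nabla^L_{\bar r}u_0\rangle=0$. Inserting (\ref{e1}) and the last two identities gives (\ref{chi2}).

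By (\ref{ricci}), $\langle\nabla_{\bar b}\nabla_{\bar k}u_{aj}\rangle=\langle\nabla_{\bar k}\nabla_{\bar b}u_{aj}\rangle$. Call this number $y_{ajbk}$. By (\ref{sizes}) and (\ref{ladder}), $\langle\nabla_{\bar r}\nabla_{r'}u_{ajbk}\rangle=-\delta_{rr'}\chi_{ajbk}$, and similarly for $\tilde u$. Apply $\langle\nabla_{\bar b}\,\cdot\,\rangle$ to (\ref{e3}) and $\langle\nabla_{\bar k}\,\cdot\,\rangle$ to (\ref{e3*}):
\begin{align*}
[y_{ajbk}+\Xi_{ajbk}]-[j\leftrightarrow k]&=\chi_{ajbk},\\
\Big[\frac{\mu_j}{\mu_a}y_{ajbk}-\Xi'_{ajbk}\Big]-[a\leftrightarrow b]&=-\frac{\mu_j\mu_k}{\mu_a\mu_b}\chi_{ajbk}.
\end{align*}
Multiply the first equation by $\mu_b$ and antisymmetrize in $a,b$. Multiply the second by $\mu_a\mu_b/\mu_j$ and antisymmetrize in $j,k$. In both, $y$ then appears only through $\Alt(\mu_by_{ajbk})$. Subtracting gives (\ref{chi4}).
\end{proof}
This completes the proofs of Theorems \ref{main} and \ref{product}.

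\section{Coefficients of arbitrary order}\label{higher}
Put $S_0=\tau\Pi_0$, $\Delta=\sum_r\partial_{z_r}\partial_{\bar z_r}$ and $\mathcal N=\sum_r\mu_r\bar w_r\partial_{\bar z_r}+\mathcal M$. By (\ref{ladder}) and (\ref{box0}), for a polynomial $f$ independent of $s$,
$$\square_0(f\Pi_0)=\big(t\,e^{-\Delta/t}\mathcal Ne^{\Delta/t}f\big)\Pi_0 .$$
The exponentials are finite sums. The operator $\mathcal N$ is diagonal on products of monomials in $\bar w,z,z',\bar z'$ with basis forms. Its eigenvalues have the form $\sum\gamma_r\mu_r$ with $\gamma\in\mathbb N_0^n$. Let $\mathcal N^{-1}$ be its inverse, set equal to zero on the kernel, and define
$$G(f\Pi_0)=\big(t^{-1}e^{-\Delta/t}\mathcal N^{-1}e^{\Delta/t}f\big)\Pi_0 .$$
Every model operator $K$ is a finite sum of operators $(f\Pi_0)\circ s^l$, and we let $G$ act on the first factor. Then $GK$ is the unique model operator with $\square_0GK=(1-S_0)K$ and $S_0GK=0$. In particular $G\square_0=1-S_0$, and $G$ commutes with right multiplication.

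\begin{proof}[Proof of Theorem \ref{all}]
By Lemma \ref{taylor}, $\widehat S$ is self-adjoint and idempotent, has leading term $S_0$, and satisfies $(\square_0+\square')\widehat S=0$. Applying $G$ gives $\widehat S=S_0\widehat S-G\square'\widehat S$. Each factor $G\square'$ lowers the degree by at least one, so iteration yields
$$\widehat S=\mathcal W\widehat S,\qquad\mathcal W=S_0+\mcr=\mathcal WS_0 .$$
Taking adjoints, we get $\widehat S=\mathcal WQ\mathcal W^*$ with $Q=S_0\widehat SS_0$. Since $S_0\mathcal W=S_0$, idempotence gives $Q=Q\mathcal W^*\mathcal WQ$.

The series $Q$ has leading term $S_0$, so it is invertible in the algebra of series $K$ with $K=S_0KS_0$. Hence $Q$ is the inverse there of $\mathcal W^*\mathcal W=S_0+\mcr^*\mcr$. This says that $\widehat S=\mathcal S$, and the formula follows from Lemma \ref{taylor}. The coefficient $b_j$ comes from the terms of degree $2m-2j$. There are finitely many of these, and each contains at most $2j$ factors $G$.

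Finally, suppose that all $\tr b_j[T_E]$ vanish, and that $T_E=\mco(\ell)$. Since $T_E\equiv ST_ES$, Lemma \ref{models}, applied to $T_E$ and its adjoint, shows that the model is $ct^{\ell/2}S_0$ for a function $c$. As $c$ is a coefficient of $\tr b[T_E]$, it is zero. By induction, $T_E=\mco(\ell)$ for all $\ell$. By the proof of Lemma \ref{models}, every term of the amplitude in (\ref{reduced}) then vanishes to infinite order at $w=0$. Since $\im g\ge c|w|^2$, the operator $T_E$ is smoothing. The converse is immediate.
\end{proof}

\end{document}
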